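\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Random Walks on Riemannian Manifolds via Exit Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwarz, Herrmann, Sturm, and Wardetzky proved that the random walk defined by a retraction on a compact Riemannian manifold converges to a diffusion with an explicit generator. We give a short proof of their theorem that uses only basic It\^o calculus. Every step of the walk is realized as the exit point of a tangent Brownian motion from a small ball. Convergence then follows from Gronwall's inequality and the law of large numbers, without semigroup theory, tightness, or any earlier invariance principle. The argument also yields a pathwise rate of convergence.
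\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brownian motion on a Riemannian manifold $(M,g)$ arises as a scaling limit of random walks, just as it does in Euclidean space. The classical result in this direction is due to J{\o}rgensen~\cite{jorgensen}, whose walks move along short geodesic segments in random directions. Since geodesics are expensive to compute, Schwarz, Herrmann, Sturm, and Wardetzky~\cite{shsw} replaced the exponential map by an arbitrary \emph{retraction}. Their main theorem states that, on a compact manifold, the resulting walk converges in the Skorokhod topology to a Brownian motion with an explicit drift. This drift vanishes for retractions of second order.

The proofs of such theorems that we know of have two parts. First, a Taylor expansion shows that the generators converge. Second, general theory turns this statement about a single step into a statement about paths. The first part is elementary, and the difficulty lies in the second. In~\cite{shsw}, the walk is run on a Poisson clock and compared with the geodesic walk. The proof then takes a core for the limiting generator from~\cite{jorgensen} and invokes the convergence theorem for Feller processes, see~\cite{kallenberg}, Theorems~19.25 and~19.28. Semigroup approximation also underlies the direct treatment of geodesic walks by van Ginkel and Redig~\cite{ginkel} and the Chernoff approximations in~\cite{mazzucchi}. Alternatively, one proves tightness, identifies all subsequential limits, and appeals to uniqueness for a martingale problem, see, e.g.,~\cite{kuwada,stroock}.

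We show that the second part can be avoided. The steps of the walk are \emph{uniformly distributed on a sphere}, and so is the point at which a Brownian motion leaves a ball around its starting point. We therefore run a flat Brownian motion in the current tangent space until it leaves a small ball, map its \emph{entire path} to $M$ by the retraction, and repeat, see Section~\ref{ssec:exit}. This produces a continuous process that passes through the points of the walk. By It\^o's formula, it solves the stochastic differential equation (SDE) of the limit up to an error of the order of the stepsize. Gronwall's inequality then controls the error in space, and the law of large numbers controls the error in time, see Section~\ref{sec:convergence}.

Besides these three tools, the proof uses the strong Markov property of Brownian motion, optional stopping, the It\^o isometry, Doob's $L^2$ inequality, and the solvability of SDEs in $\R^n$ with Lipschitz coefficients, see, e.g.,~\cite{karatzas}. From geometry we need a partition of unity and a smooth embedding of $M$, which does not have to be isometric. Geodesics do not appear, and neither does the central limit theorem.

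The ideas that we combine have a long history. Proving Donsker's theorem by embedding the walk into a Brownian path goes back to Skorokhod~\cite{skorokhod}. Euler schemes for Euclidean SDEs along exit times of the driving noise were studied by Newton~\cite{newton}, Milstein~\cite{milstein}, and Fukasawa and Ob\l\'oj~\cite{fukasawa}. The latter two works use spheres, and they are the closest precedents of our construction. Our spheres, however, lie in the moving tangent space, so that the scheme has exactly the law of the given walk.

Mapping Brownian increments over \emph{deterministic} time intervals to a manifold is an idea of McKean~\cite{mckean} and Gangolli~\cite{gangolli}. Strong convergence of such schemes was proved for $2$-jets by Armstrong and Brigo~\cite{brigo} and Armstrong and King~\cite{king}, and for the exponential map by Zhan and Sugiyama~\cite{zhan}. As in these last works, we compare with an SDE in Euclidean space by the usual Gronwall argument. Their steps are Gaussian, so their results do not cover the walk of~\cite{shsw}. Our contribution is the observation that exit times in the tangent space, together with interpolation by the retraction itself, reduce the theorem of~\cite{shsw} to this argument.

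\section{Retraction-based random walks}\label{sec:walks}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $m\geq 1$ with empty boundary. Orientability is not needed. We write $S_x$ for the unit sphere in $T_xM$ and $\omega_m$ for its volume.

\begin{definition}\label{def:retraction}
A \emph{retraction} is a smooth map $\Ret:TM\to M$ whose restrictions $\Ret_x:T_xM\to M$ satisfy $\Ret_x(0)=x$ and $d\Ret_x|_0=\operatorname{id}_{T_xM}$ for every $x\in M$.
\end{definition}

Fix a retraction, a point $x_0\in M$, and a stepsize $0<\eps\leq 1$. The \emph{retraction-based random walk} is the Markov chain
\begin{equation}\label{eq:walk}
X_0^\eps=x_0\ ,\qquad X_{i+1}^\eps=\Ret_{X_i^\eps}\big(\eps\sqrt m\,\bar v_i\big)\ ,
\end{equation}
where, conditionally on the past, $\bar v_i$ is uniformly distributed on $S_{X_i^\eps}$.

Given a second-order operator $L$, an \emph{$L$-diffusion} is a continuous $M$-valued process $Z$ such that $f(Z_t)-\int_0^tLf(Z_s)\,ds$ is a martingale for every $f\in C^\infty(M)$. For the operator below, its law is determined by the starting point, see~\cite{hsu}, Section~1.3. This fact justifies speaking of \emph{the} $L$-diffusion and plays no other role in our proof.

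\begin{theorem}[\cite{shsw}, Theorem~2.2]\label{thm:main}
As $\eps\to0$, the law of $\big(X^\eps_{\lfloor\eps^{-2}t\rfloor}\big)_{t\geq0}$ on the Skorokhod space $\mathcal D_M[0,\infty)$ converges weakly to the law of the $L$-diffusion started at $x_0$, where
\begin{equation}\label{eq:generator}
(Lf)(x)=\frac12(\Delta_gf)(x)+\frac{m}{2\omega_m}\int_{S_x}df|_x\left(\frac{D}{d\tau}\frac{d}{d\tau}\Ret_x(\tau\bar v)\Big|_{\tau=0}\right)d\bar v\ .
\end{equation}
Here $\Delta_g$ is the Laplace--Beltrami operator and $\frac{D}{d\tau}$ is the covariant derivative along a curve.
\end{theorem}

The proof is completed in Section~\ref{sec:convergence}. A retraction is of \emph{second order} if the covariant acceleration in~\eqref{eq:generator} vanishes for all $x$ and $\bar v$. In this case $L=\frac12\Delta_g$, which gives:

\begin{corollary}
For every second-order retraction, and in particular for the exponential map, the rescaled walk converges to Brownian motion on $(M,g)$.
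\end{corollary}

\begin{remark}
The walk with drift from~\cite{shsw}, Remark~2.4, moves from $x$ to $\Ret_x(\eps\sqrt m\,\bar v+\eps^2A(x))$ for a smooth vector field $A$. It needs no separate proof, since it is the walk~\eqref{eq:walk} for the retraction $v\mapsto\Ret_x(v+\frac1m\lVert v\rVert_g^2A(x))$. By Lemma~\ref{lem:flat} below, the limiting generator is $Lf+df(A)$. The same substitute for the time step is used in~\cite{king}.
\end{remark}

The following two subsections express the generator and the walk in terms of the Euclidean spaces $(T_xM,g)$.

\subsection{The generator as a flat Laplacian}\label{ssec:flat}

For $f\in C^\infty(M)$ put $f_x:=f\circ\Ret_x$, and let $\Delta$ denote the Euclidean Laplacian on $T_xM$. The next lemma brings $L$ into the form used for $2$-jets in~\cite{brigo}.

\begin{lemma}\label{lem:flat}
One has $(Lf)(x)=\frac12(\Delta f_x)(0)$.
\end{lemma}

\begin{proof}
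For $\bar v\in S_x$, the chain rule gives
\begin{equation*}
\frac{d^2}{d\tau^2}f_x(\tau\bar v)\Big|_{\tau=0}=\operatorname{Hess}f(\bar v,\bar v)+df|_x\left(\frac{D}{d\tau}\frac{d}{d\tau}\Ret_x(\tau\bar v)\Big|_{\tau=0}\right)\ .
\end{equation*}
The mean of a quadratic form over $S_x$ is its trace divided by $m$. Taking means and multiplying by $m/2$ proves the claim.
\end{proof}

\subsection{Sampling by exit times}\label{ssec:exit}

We drive all tangent spaces by the same noise. Cover $M$ by finitely many open sets that carry orthonormal frames, and choose smooth functions $\chi_a$ supported in these sets with $\sum_a\chi_a^2=1$. Multiplying each frame by its function $\chi_a$ yields smooth vector fields $V_1,\dots,V_k$ on $M$ such that
\begin{equation}\label{eq:frame}
\sum_{j=1}^kg(V_j(x),u)^2=\lVert u\rVert_g^2\qquad\text{for all }u\in T_xM\ .
\end{equation}
Define $\sigma(x):\R^k\to T_xM$ by $\sigma(x)w:=\sum_jw_jV_j(x)$. Let $W$ be a standard Brownian motion in $\R^k$ with its usual filtration $(\mathcal F_t)$. By~\eqref{eq:frame}, the variance of $g(\sigma(x)W_t,u)$ is $t\lVert u\rVert_g^2$. Hence, for fixed $x$, the process $\sigma(x)W$ is a standard Brownian motion in $(T_xM,g)$. Algorithm~\ref{alg:exit} builds the walk from these processes.

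\begin{algorithm}
\caption{The walk $X^\eps$ and its interpolation $Y^\eps$}\label{alg:exit}
\begin{algorithmic}[1]
\State Set $T_0:=0$ and $X_0^\eps:=x_0$
\For{$i=0,1,2,\dots$}
\State $B_t^i:=\sigma(X_i^\eps)(W_t-W_{T_i})$ for $t\geq T_i$
\State $T_{i+1}:=\inf\{t\geq T_i:\lVert B_t^i\rVert_g=\eps\sqrt m\}$
\State $Y_t^\eps:=\Ret_{X_i^\eps}(B_t^i)$ for $T_i\leq t\leq T_{i+1}$
\State $X_{i+1}^\eps:=Y^\eps_{T_{i+1}}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exit}
The sequence $(X_i^\eps)$ from Algorithm~\ref{alg:exit} is the random walk~\eqref{eq:walk}. The variables $\eps^{-2}(T_{i+1}-T_i)$ are independent copies of a variable $\zeta$ with $\E\zeta=1$, whose law depends only on $m$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the first time at which a standard Brownian motion $B$ in $\R^m$ has norm $\sqrt m$. Optional stopping of $|B_t|^2-mt$ gives $m\,\E(\zeta\wedge t)=\E|B_{\zeta\wedge t}|^2\leq m$. Thus $\zeta$ is a.s.\ finite, and letting $t\to\infty$ yields $\E\zeta=1$.

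Suppose inductively that $T_i$ is a finite stopping time and that $X_i^\eps$ is $\mathcal F_{T_i}$-measurable. By the strong Markov property, conditionally on $\mathcal F_{T_i}$ the process $(B^i_{T_i+s})_{s\geq0}$ is a standard Brownian motion in $T_{X_i^\eps}M$. In particular, the induction continues. By orthogonal invariance, the conditional law of $B^i_{T_{i+1}}$ is uniform on the sphere of radius $\eps\sqrt m$, which is~\eqref{eq:walk}. By scaling, the conditional law of $\eps^{-2}(T_{i+1}-T_i)$ is the law of $\zeta$. This variable is therefore independent of $\mathcal F_{T_i}$, and hence of its predecessors.
\end{proof}

It follows that $T_i\to\infty$ a.s., so $Y^\eps$ is defined for all times. It is adapted, and it is continuous because $\Ret_x(0)=x$.

\section{Convergence}\label{sec:convergence}

In this section we compare $Y^\eps$ with the solution of an SDE driven by $W$. Fix a smooth embedding $\iota:M\to\R^n$, regard $M$ as a subset of $\R^n$, and write $|\cdot|$ for the Euclidean norm. Then $\sigma(x)$ is an $n\times k$ matrix. Put $b:=L\iota$, where $L$ acts on each component. Every smooth function on $M$ extends to a smooth function with compact support on $\R^n$, and such an extension is bounded and Lipschitz. Extend $\sigma$ and $b$ in this way, and let $Z$ be the solution in $\R^n$ of
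\begin{equation}\label{eq:sde}
Z_t=x_0+\int_0^t\sigma(Z_s)\,dW_s+\int_0^tb(Z_s)\,ds\ .
\end{equation}
Notice that $Z$ does not depend on $\eps$. Below, $C$ denotes constants that may change from line to line but depend neither on $\eps$ nor on $x_0$. We prove Theorem~\ref{thm:main} in the following stronger form.

\begin{theorem}\label{thm:coupling}
The process $Z$ stays in $M$ and is an $L$-diffusion. For every $K>0$, the walk from Algorithm~\ref{alg:exit} satisfies
\begin{equation*}
\sup_{t\leq K}\big|X^\eps_{\lfloor\eps^{-2}t\rfloor}-Z_t\big|\to0\qquad\text{in probability as }\eps\to0\ .
\end{equation*}
The same holds if $\lfloor\eps^{-2}t\rfloor$ is replaced by an independent Poisson process $\eta_t$ of rate $\eps^{-2}$.
\end{theorem}

The Skorokhod distance between two paths (see~\cite{ethier}, Chapter~3.5) is at most $e^{-K}$ plus their uniform distance on $[0,K]$, as one sees by taking the identity as time change. By Theorem~\ref{thm:coupling}, the rescaled walk thus converges to $Z$ in probability in $\mathcal D_M[0,\infty)$, and hence in distribution. This gives Theorem~\ref{thm:main}, as well as its Poissonized version, Theorem~3.1 in~\cite{shsw}.

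The next statement is a by-product and is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rate}
For every $K>0$ there is a constant $C$ such that, for $0<\eps\leq\frac12$,
\begin{equation*}
\E\sup_{t\leq K}\big|X^\eps_{\lfloor\eps^{-2}t\rfloor}-Z_t\big|\leq C\sqrt{\eps\log(1/\eps)}\ .
\end{equation*}
\end{theorem}

Both theorems rest on two lemmas. Lemma~\ref{lem:ito} shows that $Y^\eps$ almost solves~\eqref{eq:sde}, and Lemma~\ref{lem:gronwall} deduces that $Y^\eps$ is close to $Z$. We write $Vf$ for the row vector $(V_1f,\dots,V_kf)$, so that $V\iota=\sigma$.

\begin{lemma}\label{lem:ito}
For every $f\in C^\infty(M)$,
\begin{equation}\label{eq:ito}
f(Y_t^\eps)=f(x_0)+\int_0^t\big(Vf(Y_s^\eps)+\mathcal O(\eps)\big)\,dW_s+\int_0^t\big(Lf(Y_s^\eps)+\mathcal O(\eps)\big)\,ds\ ,
\end{equation}
where each $\mathcal O(\eps)$ is a progressively measurable process bounded by $C\eps$, with a deterministic constant $C$ that depends on $f$.
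\end{lemma}

\begin{proof}
Define smooth functions on $TM$ by
\begin{equation*}
\alpha(x,v):=df_x|_v\circ\sigma(x)\qquad\text{and}\qquad\beta(x,v):=\tfrac12(\Delta f_x)(v)\ .
\end{equation*}
On $[T_i,T_{i+1}]$ we have $f(Y_t^\eps)=f_{X_i^\eps}(B_t^i)$, and the base point $X_i^\eps$ is known at time $T_i$. It\^o's formula for the Euclidean Brownian motion $B^i$ gives, on this interval,
\begin{equation*}
d\big(f(Y_t^\eps)\big)=\alpha(X_i^\eps,B_t^i)\,dW_t+\beta(X_i^\eps,B_t^i)\,dt\ .
\end{equation*}
The differences
\begin{equation*}
\alpha(x,v)-(Vf)(\Ret_x(v))\qquad\text{and}\qquad\beta(x,v)-(Lf)(\Ret_x(v))
\end{equation*}
are smooth on $TM$. They vanish at $v=0$, by Definition~\ref{def:retraction} and Lemma~\ref{lem:flat}, respectively. Hence they are bounded by $C\lVert v\rVert_g$ on the compact set $\{\lVert v\rVert_g\leq\sqrt m\}\subset TM$. On $[T_i,T_{i+1}]$ we have $\Ret_{X_i^\eps}(B_t^i)=Y_t^\eps$ and $\lVert B_t^i\rVert_g\leq\eps\sqrt m$, so summing over $i$ gives~\eqref{eq:ito}.
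\end{proof}

\begin{lemma}\label{lem:gronwall}
For every $K>0$ there is a constant $C$ such that $\E\sup_{t\leq K}|Y_t^\eps-Z_t|^2\leq C\eps^2$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:ito} to the components of $\iota$ and subtract~\eqref{eq:sde}:
\begin{equation*}
Y_t^\eps-Z_t=\int_0^t\big(\sigma(Y_s^\eps)-\sigma(Z_s)+\mathcal O(\eps)\big)\,dW_s+\int_0^t\big(b(Y_s^\eps)-b(Z_s)+\mathcal O(\eps)\big)\,ds\ .
\end{equation*}
Both integrands are bounded, so $u(t):=\E\sup_{s\leq t}|Y_s^\eps-Z_s|^2$ is finite. Since $\sigma$ and $b$ are Lipschitz, both integrands also have norm at most $C(|Y_s^\eps-Z_s|+\eps)$. We apply Doob's inequality and the It\^o isometry to the first integral, and the Cauchy--Schwarz inequality to the second. This yields
\begin{equation*}
u(t)\leq C\int_0^t\big(u(s)+\eps^2\big)\,ds\qquad\text{for }t\leq K\ .
\end{equation*}
By Gronwall's inequality, $u(K)\leq\eps^2e^{CK}$.
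\end{proof}

It remains to identify $Z$ and to compare the exit times $T_i$ with the deterministic times $i\eps^2$.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Each $Y^\eps$ takes values in the closed set $M$. By Lemma~\ref{lem:gronwall}, so does $Z$, almost surely. For $f\in C^\infty(M)$, the functions $f$, $Vf$, and $Lf$ are Lipschitz. By the same lemma, every term of~\eqref{eq:ito} therefore converges in $L^2$ as $\eps\to0$, and we obtain
\begin{equation*}
f(Z_t)-\int_0^tLf(Z_s)\,ds=f(x_0)+\int_0^tVf(Z_s)\,dW_s\ .
\end{equation*}
The right-hand side is a martingale, so $Z$ is an $L$-diffusion.

Now put $\theta(t):=T_{\lfloor\eps^{-2}t\rfloor}$, so that $X^\eps_{\lfloor\eps^{-2}t\rfloor}=Y^\eps_{\theta(t)}$. By Lemma~\ref{lem:exit}, $\theta(t)$ is $\eps^2$ times a sum of $\lfloor\eps^{-2}t\rfloor$ independent copies of $\zeta$. The weak law of large numbers gives $\theta(t)\to t$ in probability for every $t$. Since $\theta$ is nondecreasing, for every integer $N\geq1$ we have
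\begin{equation*}
\delta_\eps:=\sup_{t\leq K}|\theta(t)-t|\leq\frac KN+\max_{0\leq j\leq N}\Big|\theta\Big(\frac{jK}N\Big)-\frac{jK}N\Big|\ .
\end{equation*}
Hence $\delta_\eps\to0$ in probability. Let $\rho$ be the modulus of continuity of $Z$ on $[0,K+1]$. On the event $\{\delta_\eps\leq1\}$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\sup_{t\leq K}\big|Y^\eps_{\theta(t)}-Z_t\big|\leq\sup_{s\leq K+1}|Y_s^\eps-Z_s|+\rho(\delta_\eps)\ .
\end{equation}
Both terms on the right tend to $0$ in probability, the first by Lemma~\ref{lem:gronwall} and the second because $Z$ has continuous paths.

Finally, $\eps^2\eta_t\to t$ in probability. Thus the nondecreasing clock $T_{\eta_t}=\theta(\eps^2\eta_t)$ also tends to $t$ in probability, and the same argument applies with this clock in place of $\theta$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. For the rate we use one further fact. The modulus of continuity of an It\^o process with bounded coefficients on a compact interval satisfies $\E\rho(h)^2\leq Ch\log(1/h)$ for $0<h\leq\frac12$, where $C$ depends only on the bound, the dimensions, and the interval, see~\cite{fischer}.

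\begin{proof}[Proof of Theorem~\ref{thm:rate}]
On the event $\{\zeta>j\}$, the increments of $B$ over the first $j$ unit time intervals all have norm less than $2\sqrt m$. Hence $\zeta$ has exponential tails and finite variance. Doob's inequality for the martingale $(T_i-i\eps^2)_{i\geq0}$ then gives $\E\delta_\eps^2\leq C\eps^2$. Since $M$ is bounded, the event $\{\delta_\eps>1\}$ contributes at most $C\eps^2$ to the expectation in the theorem. On its complement we use~\eqref{eq:triangle}, whose first term has mean at most $C\eps$. For the second term, subadditivity gives $\rho(\delta_\eps)\leq(1+\delta_\eps/\eps)\rho(\eps)$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\E\rho(\delta_\eps)\leq C\big(\E\rho(\eps)^2\big)^{1/2}\leq C\sqrt{\eps\log(1/\eps)}\ .\qedhere
\end{equation*}
\end{proof}

\subsection*{Scope of the method}
The proof owes its brevity to the uniform distribution of the steps and to the compactness of $M$, both of which belong to the setting of~\cite{shsw}. It does not recover the results of~\cite{jorgensen} for general step distributions or noncompact manifolds. On the other hand, it never uses ellipticity. Consider the horizontal retractions of~\cite{subriemannian}, which are defined on a subbundle $\mathcal H\subset TM$ equipped with a metric. Replace $T_xM$ by $\mathcal H_x$ and $m$ by the rank of $\mathcal H$, and take the formula in Lemma~\ref{lem:flat} as the definition of $L$. Then Section~\ref{ssec:exit} and the proofs of Theorems~\ref{thm:coupling} and~\ref{thm:rate} apply without further change.

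\end{document}
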